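# Sharp height bounds and counting for the Siegel property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak S$ be a Siegel set in a reductive $\mathbb Q$-group $G\subset \mathrm{GL}_n$. Orr proved that a rational element of $\mathfrak S\mathfrak S^{-1}$ with absolute determinant $N$ and denominator $D$ has height at most $\max(D,\,cND^n)$. We replace $ND^n$ by $(ND^n)^\tau$ for an explicit optimal exponent $\tau$. We also determine, up to constants, the largest size of such an element in every Hecke double coset, for every $G$ and every representation. Finally, we show that the number of such elements in a double coset equals its degree, up to a power of the logarithm of the degree.

## 1. Introduction

### 1.1 Setting

Let $G$ be a connected reductive $\mathbb Q$-group and $P$ a minimal parabolic $\mathbb Q$-subgroup with unipotent radical $U$. Let $S\subset P$ be a maximal $\mathbb Q$-split torus, with centraliser $Z$, Weyl group $W$ and simple roots $\Delta$. Put
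$$r=\#\Delta,\qquad \mathfrak a=\operatorname{Lie}S(\mathbb R),\qquad \mathfrak a^+=\{a\in\mathfrak a:\alpha(a)\ge0\text{ for all }\alpha\in\Delta\}.$$
Let $K\subset G(\mathbb R)$ be a maximal compact subgroup whose Cartan involution $\theta$ stabilises $S$. A *Siegel set* is a set
$$\mathfrak S=\Omega\exp(\mathfrak a^+)K,\qquad \Omega\subset P(\mathbb R)\text{ compact}.$$
Every Siegel set in the sense of [Orr] has this form after a right translation [Orr, §4.1], which does not change $\mathfrak S\mathfrak S^{-1}$.

Throughout, $\mathfrak F$ is any subset of $C\mathfrak S$, with $C\subset G(\mathbb Q)$ finite, and $\Gamma\subset G(\mathbb Q)$ is an arithmetic subgroup. Note that $\gamma\in\mathfrak F\mathfrak F^{-1}$ means $\gamma\mathfrak F\cap\mathfrak F\ne\emptyset$.

For a non-zero rational matrix or vector $A$, we use the following notation.

- $|A|$ is the largest absolute value of an entry.
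- $\mathrm H(A)$ is the largest height of an entry.
- $\operatorname{den}A$ is the least positive *rational* number $t$ such that $tA$ is integral.

Let $\rho:G\to\mathrm{GL}_n$ be a $\mathbb Q$-representation, with $S$-weights $\lambda_1,\dots,\lambda_n$ listed with multiplicity. For $\gamma\in G(\mathbb Q)$, let $N=|\det\rho(\gamma)|$, and let $D$ be the least common denominator of the entries of $\rho(\gamma)$. Then
$$\mathrm H(\rho(\gamma))\le\max(D,\,D|\rho(\gamma)|).\tag{1}$$
Implied constants depend only on fixed data such as $G,\mathfrak S,C,\mathfrak F,\Gamma,\rho$.

### 1.2 Previous results

For faithful $\rho$ and $\gamma\in G(\mathbb Q)\cap\mathfrak S\mathfrak S^{-1}$, Orr [Orr, Theorem 1.1; see also OS] proved
$$\mathrm H(\rho(\gamma))\le\max(D,\,cND^n).\tag{2}$$
He takes $D$ to be the largest denominator of an entry. Remark 7 shows that in an arbitrary basis the common denominator is needed.

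Bound (2) generalised and sharpened a lemma of Habegger and Pila [HP] for $\mathrm{GL}_2$. Masser and Zannier [MZ] later found the best possible bound for isogenies of elliptic curves. Richard and Yafaev [RY, Theorem 5.16] extended (2) to homogeneous spaces $G/Z_G(M)$, with unspecified exponents. Urbanik [Ur] gave polynomial bounds for the number of rational points in Siegel-set orbits of Hodge vectors. I know of no earlier improvement of the exponents in (2) for general $(G,\rho)$.

### 1.3 New results

**Theorem 1.** *For every representation $\rho$ and all $\gamma\in G(\mathbb Q)\cap\mathfrak F\mathfrak F^{-1}$,*
$$|\rho(\gamma)|\ll\operatorname{den}\rho(\gamma^{-1}).$$

Cramer's rule gives $\operatorname{den}\rho(\gamma^{-1})\le ND^{n-1}$, so this implies (2). The proof does not use Orr's theorem on Siegel sets of subgroups.

For $h\in\mathfrak a$ put
$$m(h)=\max(0,-\lambda_1(h),\dots,-\lambda_n(h)),\qquad x_i(h)=\lambda_i(h)+m(h)\ge0.$$
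Define
$$\tau=\sup_h\frac{\max_i x_i(h)}{\sum_i x_i(h)}\in[1/n,1],$$
where $h$ runs over the elements for which the denominator is non-zero. If there are none, put $\tau=1/n$.

**Theorem 2 (optimal exponent).** *Let $\rho$ be faithful.*

*(a) For all $\gamma\in G(\mathbb Q)\cap\mathfrak F\mathfrak F^{-1}$,*
$$D|\rho(\gamma)|\ll(ND^n)^\tau,\qquad \mathrm H(\rho(\gamma))\le\max\big(D,\;c\,(ND^n)^\tau\big).$$

*(b) If $G$ is semisimple or $\rho$ is irreducible over $\mathbb Q$, then $\tau\le(r+1)/n$. If $\rho(G)$ preserves a non-degenerate bilinear form up to scalars, then $\tau\le2/n$.*

*(c) If $S\ne1$, there is a Siegel set for which $\tau$ cannot be lowered in the first inequality of (a). If moreover $\rho$ is irreducible over $\mathbb Q$, the same holds for the second.*

Thus for semisimple groups, $D^n$ is replaced by $D^{r+1}$, whatever the dimension of the representation. For $\mathrm{GSp}_n$, $ND^n$ is replaced by $N^{2/n}D^2$.

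The next theorem is sharp for each double coset separately. For every dominant weight $\lambda$ of $\rho$, fix an integer $k_\lambda\ge1$ and a $\mathbb Q$-representation $\pi_\lambda$ generated by a $P$-stable rational line of $S$-weight $k_\lambda\lambda$. These exist (§4). Put
$$\mathcal D_\rho(g)=\max_\lambda\big(\operatorname{den}\pi_\lambda(g^{-1})\big)^{1/k_\lambda}.$$

**Theorem 3 (exact order).** *Suppose $\Gamma\mathfrak F=G(\mathbb R)$. Then, uniformly for all $g\in G(\mathbb Q)$,*
$$\max\{|\rho(\gamma)|:\gamma\in\Gamma g\Gamma\cap\mathfrak F\mathfrak F^{-1}\}\asymp\mathcal D_\rho(g).$$
*If $G$ is split and $\rho$ is irreducible, this is $\asymp\operatorname{den}\rho(g^{-1})$.*

For example, take $\Gamma=\mathrm{GL}_n(\mathbb Z)$ and an integer matrix $g$ with elementary divisors $d_1\mid\dots\mid d_n$. The largest height is $\asymp d_n$, whereas (2) gives $d_1\cdots d_n$.

For primitive integral symplectic similitudes, the largest height is $\asymp N^{2/n}$, whereas (2) gives $N$. This is the case of polarised isogenies of degree $N$ between principally polarised abelian varieties of dimension $n/2$, which motivated [Orr].

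Finally we count. Put $\deg g=\#(\Gamma\backslash\Gamma g\Gamma)$.

**Theorem 4 (counting).** *Suppose $\Gamma\mathfrak F=G(\mathbb R)$. Then, for all $g\in G(\mathbb Q)$,*
$$\deg g\;\le\;\#(\Gamma g\Gamma\cap\mathfrak F\mathfrak F^{-1})\;\ll\;\deg g\,(1+\log\deg g)^{3r}.$$

For $\Gamma=\mathrm{GL}_n(\mathbb Z)$, the number of integer matrices of determinant $\pm N$ in $\mathfrak F\mathfrak F^{-1}$ is therefore $N^{n-1+o(1)}$. The logarithmic factor in Theorem 4 cannot be removed (Remark 12), but I do not claim that the exponent $3r$ is optimal.

## 2. The basic estimate

We use the following standard facts.

- The function $\operatorname{den}$ is submultiplicative, and $\operatorname{den}(tA)=|t|^{-1}\operatorname{den}A$ for $t\in\mathbb Q^\times$. A rational change of basis changes it by a bounded factor.
- The group $\Gamma$ preserves a lattice in every $\mathbb Q$-representation. Hence $\operatorname{den}\rho(\gamma)\asymp\operatorname{den}\rho(g)$ for $\gamma\in\Gamma g\Gamma$.
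- We have $\theta=-1$ on $\mathfrak a$. By the unitary trick, every representation $V_{\mathbb R}$ has a $K$-invariant inner product for which the weight spaces $V_\lambda$ are mutually orthogonal. These spaces are defined over $\mathbb Q$.
- There is a Bruhat decomposition $G(\mathbb Q)=\bigsqcup_{w\in W}P(\mathbb Q)\dot wP(\mathbb Q)$, with rational representatives $\dot w$ normalising $S$.

Write $\sigma_\rho(h)=\max_i\lambda_i(h)$.

**Proposition 5.** *For each $\gamma\in G(\mathbb Q)\cap\mathfrak F\mathfrak F^{-1}$ there is $h\in\mathfrak a$ such that, for every $\mathbb Q$-representation $\rho$,*
$$|\rho(\gamma)|\ll e^{\sigma_\rho(h)},\tag{3}$$
$$e^{\sigma_\rho(-h)}\ll\operatorname{den}\rho(\gamma).\tag{4}$$

The proof of (4) develops the leading-entry argument of [Orr, Lemma 3.2]. The use of the Bruhat decomposition goes back to the classical proof of the Siegel property [Bo, §15].

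*Proof.* Multiplying by elements of $C^{\pm1}$, we may assume that
$$\gamma=p\,e^b\kappa e^{-a}q^{-1},\qquad p,q\in\Omega,\quad a,b\in\mathfrak a^+,\quad\kappa\in K.\tag{5}$$
Let $w$ index the Bruhat cell of $\gamma$, so that $\kappa\in P(\mathbb R)\dot wP(\mathbb R)$. Put
$$h=b-wa.$$

We omit $\rho$ from the notation and write $X_{\mu\lambda}:V_\lambda\to V_\mu$ for the blocks of an endomorphism $X$. Write $\lambda\le\mu$ if $\mu-\lambda$ is a possibly empty sum of positive roots. Order pairs of weights by
$$(\mu',\lambda')\preceq(\mu,\lambda)\iff\mu'\le\mu\text{ and }\lambda'\ge\lambda.$$
For $p_1,p_2\in P(\mathbb R)$, triangularity gives
$$(p_1Xp_2)_{\mu\lambda}=\sum_{(\mu',\lambda')\preceq(\mu,\lambda)}(p_1)_{\mu\mu'}X_{\mu'\lambda'}(p_2)_{\lambda'\lambda}.\tag{6}$$
The function $f(\mu,\lambda)=\mu(b)-\lambda(a)$ is non-decreasing for $\preceq$. The blocks of $e^b\kappa e^{-a}$ are $e^{f(\mu,\lambda)}\kappa_{\mu\lambda}$. The non-zero blocks of $\dot w$ are those indexed by $(w\lambda,\lambda)$, and $f(w\lambda,\lambda)=(w\lambda)(h)$.

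*Proof of (3).* Suppose $\kappa_{\mu\lambda}\ne0$. Since $\kappa$ is orthogonal, $(\kappa^{-1})_{\lambda\mu}\ne0$. Apply (6) to $\kappa^{-1}\in P(\mathbb R)\dot w^{-1}P(\mathbb R)$. This gives a weight $\lambda'$ with $\lambda'\le\lambda$ and $w\lambda'\ge\mu$. Therefore
$$f(\mu,\lambda)\le f(w\lambda',\lambda')\le\sigma_\rho(h).$$
So every block of $e^b\kappa e^{-a}$ is $O(e^{\sigma_\rho(h)})$. As $p$ and $q^{-1}$ are bounded, (3) follows.

*Proof of (4).* Let $\lambda$ be a weight. Since $\dot w\in P(\mathbb R)\kappa P(\mathbb R)$, formula (6) gives a pair $(\mu',\lambda')\preceq(w\lambda,\lambda)$ with $\kappa_{\mu'\lambda'}\ne0$. Choose a minimal such pair. By (6) again,
$$\gamma_{\mu'\lambda'}=e^{f(\mu',\lambda')}\,p_{\mu'\mu'}\,\kappa_{\mu'\lambda'}\,(q^{-1})_{\lambda'\lambda'}.$$
The outer blocks are invertible and bounded. So $\gamma_{\mu'\lambda'}$ is non-zero and has norm $\ll e^{(w\lambda)(h)}$. The weight decomposition is rational, so a non-zero block of $\gamma$ has norm $\gg1/\operatorname{den}\rho(\gamma)$. Hence $e^{-(w\lambda)(h)}\ll\operatorname{den}\rho(\gamma)$ for every $\lambda$, which is (4). ∎

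Applying (4) to the dual representation gives
$$e^{\sigma_\rho(h)}\ll\operatorname{den}\rho(\gamma^{-1}).\tag{7}$$
Together with (3), this **proves Theorem 1**. Taking $\rho$ faithful, we recover the Siegel property: each set $\Gamma g\Gamma\cap\mathfrak F\mathfrak F^{-1}$ is finite.

The same argument gives a linear bound in the situation of [RY].

**Proposition 6.** *Let $\mathfrak g=\operatorname{Lie}G$. Fix a non-zero linear map $\varphi_0:\mathbb R^k\to\mathfrak g_{\mathbb R}$ with $\theta$-stable image. If $x\in\mathfrak F$ and $\varphi=\operatorname{Ad}(x)\varphi_0$ is rational, then $|\varphi|\ll\operatorname{den}\varphi$.*

*Proof.* We may assume $x=pe^a\kappa\in\mathfrak S$. Let $\Sigma$ be the set of weights at which $\operatorname{Ad}(\kappa)\varphi_0$ has a non-zero component. The image of this map is $\theta$-stable, so $\Sigma=-\Sigma$. Given $\lambda\in\Sigma$, choose $\mu\le-\lambda$ minimal in $\Sigma$. The $\mu$-component of $\varphi$ is rational and non-zero, and has size $\ll e^{\mu(a)}\le e^{-\lambda(a)}$. Hence $|\varphi|\ll\max_{\lambda\in\Sigma}e^{\lambda(a)}\ll\operatorname{den}\varphi$. ∎

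For example, let $(G,X)$ be an adjoint Shimura datum, $M$ the Mumford–Tate group of $x_0\in X$, and $\theta$ the Cartan involution attached to $x_0$. The inclusion of $\operatorname{Lie}M$ then has $\theta$-stable image. So the archimedean height of [RY] is bounded linearly by the finite height.

## 3. Proof of Theorem 2

**(a)** Take $h$ from Proposition 5. Applying (3) and (4) to $\det\rho$ gives $N\asymp\exp\sum_i\lambda_i(h)$. Since $D\ge\max(1,\operatorname{den}\rho(\gamma))$, inequality (4) gives $e^{m(h)}\ll D$. By the definition of $\tau$,
$$\sigma_\rho(h)\le\tau\sum_i\lambda_i(h)+(n\tau-1)m(h).$$
As $n\tau\ge1$, inequality (3) yields $|\rho(\gamma)|\ll N^\tau D^{n\tau-1}$. Now use (1).

**(b)** Let $\bar x$ be the mean of the $x_i(h)$. If $G$ is semisimple or $\rho$ is irreducible, the maximal split central torus acts by scalars. The weights then lie in one translate of the $r$-dimensional span of the roots. This translate has a unique $W$-fixed point. That point is both the mean of the weights and the centroid of their convex hull.

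The Minkowski–Radon inequality [BF, §34] says that a $k$-dimensional convex body $\Pi$ with centroid $0$ satisfies $-\Pi\subset k\Pi$. It gives
$$\max x_i-\bar x\le r(\bar x-\min x_i)\le r\bar x.$$
So $\tau\le(r+1)/n$.

If a non-degenerate bilinear form is preserved up to scalars, the multiset of weights is centrally symmetric about its mean. Then $\max x_i\le\max x_i+\min x_i=2\bar x$, so $\tau\le2/n$.

**(c)** By homogeneity and continuity, $\tau$ is the supremum over cocharacters $h$ of $S$. Fix such an $h$, with the $x_i$ not all zero. Let $c\in G(\mathbb Q)$, and put $\gamma_\ell=c\,h(\ell)c^{-1}$ for large primes $\ell$.

Since $\mathfrak a=\mathfrak a^+-\mathfrak a^+$, we have $\gamma_\ell\in\mathfrak S\mathfrak S^{-1}$ for $\mathfrak S=c\exp(\mathfrak a^+)Kc^{-1}$. This is a Siegel set for the conjugate of $(P,S,K)$ by $c$. Moreover,
$$D\asymp\ell^{m(h)},\qquad D|\rho(\gamma_\ell)|\asymp\ell^{\max x_i},\qquad ND^n\asymp\ell^{\sum x_i}.$$
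This proves the first assertion.

Now let $\rho$ be irreducible. We may assume $\sigma_\rho(h)>0$. Indeed, otherwise $\sum\lambda_i(h)<0$, so the split centre acts by non-trivial scalars. Adding a rational central cocharacter then makes $\min\lambda_i(h)=0$ without changing the $x_i$, and we clear denominators.

Let $\Pi$ be the weight projector onto a non-empty sum of weight spaces. We claim that the regular function $c\mapsto(\rho(c)\Pi\rho(c)^{-1})_{11}$ is non-zero. The span of the conjugates of $\Pi$ contains the $G$-invariant component $\Pi_0$ of $\Pi$, which lies in the division algebra $\mathcal E=\operatorname{End}_G(\mathbb Q^n)$. The image of $\Pi$ is an $\mathcal E$-vector space. So for $y\in\mathcal E$,
$$\operatorname{tr}(\Pi_0y)=\operatorname{tr}(\Pi y)=\frac{\operatorname{rk}\Pi}{n}\operatorname{tr}y.$$
The trace form on $\mathcal E$ is non-degenerate, so $\Pi_0$ is a non-zero scalar. This proves the claim.

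Since $G(\mathbb Q)$ is Zariski dense, we can choose $c$ at which all these finitely many functions are non-zero. Then $\rho(\gamma_\ell)_{11}$ is a rational Laurent polynomial in $\ell$, with lowest degree $\min\lambda_i(h)$ and highest degree $\sigma_\rho(h)$. For large primes $\ell$, its value has denominator at least $\ell^{m(h)}$, and hence numerator $\gg\ell^{\max x_i}$. As $\max x_i>m(h)$, the height eventually exceeds $D$. Any valid exponent is therefore at least $\max x_i/\sum x_i$. ∎

**Remark 7 (the meaning of $D$).** If $\mathfrak F=\mathfrak S$ and the basis consists of weight vectors, the proof of (4) works with the largest denominator $D_{\max}$ of an entry. Theorem 2(a) then holds with $D_{\max}$ in place of $D$.

In an arbitrary basis, even (2) fails with $D_{\max}$. In $\mathrm{GL}_2$, let $\rho$ be conjugation by $\begin{pmatrix}1&0\\1&1\end{pmatrix}$, and take
$$\gamma=\begin{pmatrix}\frac1{k(k+1)}&-\frac1{k+1}\\0&k\end{pmatrix},\qquad\rho(\gamma)=\begin{pmatrix}\frac1k&-\frac1{k+1}\\\frac1k-k&k-\frac1{k+1}\end{pmatrix}.$$
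For large $k$, $\gamma$ is a small upper unipotent matrix times a positive diagonal matrix. So it lies in $\mathfrak S\mathfrak S^{-1}$ for the standard Siegel set. But $ND_{\max}^2=D_{\max}=k+1$, while $\mathrm H(\rho(\gamma))=k^2+k-1$.

## 4. Proof of Theorem 3

**Existence of $\pi_\lambda$.** Let $\mathfrak n$ be the nilradical of a maximal parabolic $\mathbb Q$-subgroup containing $P$. The line $\det\mathfrak n\subset\bigwedge^{\dim\mathfrak n}\mathfrak g$ is $P$-stable, and its weight is a positive multiple of the corresponding fundamental weight. Tensor products of these lines and $\mathbb Q$-characters of $G$ realise a positive multiple of any dominant weight. Take the subrepresentation generated by the resulting line.

**Upper bound.** Let $\gamma\in\Gamma g\Gamma\cap\mathfrak F\mathfrak F^{-1}$, and take $h$ from Proposition 5. Write $\sigma_\rho(h)=(w'\lambda)(h)$, with $w'\in W$ and $\lambda$ a dominant weight of $\rho$. Since $k_\lambda w'\lambda$ is a weight of $\pi_\lambda$, inequalities (3) and (7) give
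$$|\rho(\gamma)|^{k_\lambda}\ll e^{\sigma_{\pi_\lambda}(h)}\ll\operatorname{den}\pi_\lambda(\gamma^{-1})\asymp\operatorname{den}\pi_\lambda(g^{-1}).$$

**Lower bound.** Fix $\lambda$, and let $\pi=\pi_\lambda$ act on $E$. Compute denominators in a $\Gamma$-stable lattice $\Lambda\subset E$. Let $v\in\Lambda$ be a primitive vector on the generating line, and write $\pi(p)v=\chi(p)v$ for $p\in P$.

**Lemma 8.** *For every $A\in\mathrm{GL}(E)(\mathbb Q)$ there is $\eta\in\Gamma$ with $\operatorname{den}(A\pi(\eta)v)\gg\operatorname{den}A$.*

*Proof.* Let $U^-$ be the opposite unipotent group. Choose a rational basis $Y_1,\dots,Y_d$ of its Lie algebra. After multiplying the basis by a suitable integer, we have $\exp(\sum z_iY_i)\in\Gamma$ for all $z\in\mathbb Z^d$, and the polynomial map
$$F(z)=\pi\big(\exp\textstyle\sum z_iY_i\big)v$$
has integer coefficients. Since $U^-P$ is dense in $G$, the set $F(\mathbb Z^d)$ spans $E$. So the group it generates contains $j\Lambda$ for a fixed integer $j\ge1$.

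Scale $A$ to be integral with coprime entries, so that $\operatorname{den}A=1$. For each prime $\ell$ there is $z_\ell\in\mathbb Z^d$ with
$$AF(z_\ell)\not\equiv0\pmod{\ell^{1+\operatorname{ord}_\ell j}},$$
since otherwise $jA$ would vanish to this modulus. By the Chinese remainder theorem, a single $z$ has this property for all $\ell\mid\det A$. For the other primes, $AF(z)\not\equiv0\pmod\ell$, because $F(z)$ is primitive. So the greatest common divisor of the coordinates of $AF(z)$ divides $j$, and $\operatorname{den}(AF(z))\ge1/j$. ∎

We use two results of reduction theory [Bo, Proposition 15.6 and §8]. There are a finite set $C'\subset G(\mathbb Q)$ and a compact set $\Omega'\subset P(\mathbb R)$, both containing $1$, such that
$$G(\mathbb Q)=\Gamma C'P(\mathbb Q),\qquad P(\mathbb R)=(\Gamma\cap P)\,\Omega'\exp\mathfrak a.\tag{8}$$

Apply Lemma 8 to $A=\pi(g^{-1})$. Write $g^{-1}\eta=\eta'cp^{-1}$ with $\eta'\in\Gamma$, $c\in C'$ and $p\in P(\mathbb Q)$. Then
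$$pc^{-1}\in\Gamma g\Gamma,\qquad|\chi(p)|\asymp\operatorname{den}(\pi(g^{-1}\eta)v)\gg\operatorname{den}\pi(g^{-1}).$$
Multiplying $p$ on the left by an element of $\Gamma\cap P$ changes neither the double coset nor $|\chi(p)|$. So we may assume $p\in\Omega'e^x$ with $x\in\mathfrak a$. Then
$$|\rho(pc^{-1})|\gg e^{\lambda(x)}\asymp|\chi(p)|^{1/k_\lambda}\gg(\operatorname{den}\pi(g^{-1}))^{1/k_\lambda}.$$

Put $\mathfrak F'=C'\Omega'\exp(\mathfrak a^+)K$. Since $x\in\mathfrak a^+-\mathfrak a^+$, we have $pc^{-1}\in\mathfrak F'\mathfrak F'^{-1}$. The set $\Gamma_1=\Gamma\cap\mathfrak F'\mathfrak F^{-1}$ is finite, by Theorem 1 applied to $\mathfrak F\cup\mathfrak F'$. Also $\mathfrak F'\subset\Gamma_1\mathfrak F$, because $\Gamma\mathfrak F=G(\mathbb R)$.

Hence some element of $\Gamma_1^{-1}pc^{-1}\Gamma_1$ lies in $\Gamma g\Gamma\cap\mathfrak F\mathfrak F^{-1}$, and its size is $\asymp|\rho(pc^{-1})|$. Taking the maximum over $\lambda$ proves the lower bound.

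If $G$ is split and $\rho$ is irreducible, we may take $\pi_\lambda=\rho$ and $k_\lambda=1$ for the highest weight. The resulting lower bound matches Theorem 1. ∎

## 5. Proof of Theorem 4

Fix $x\in\mathfrak F$. Every coset in $\Gamma\backslash\Gamma g\Gamma$ contains an element $\gamma$ with $\gamma x\in\mathfrak F$. This gives the lower bound.

For the upper bound, we first count in thickened pieces of $\mathfrak S\mathfrak S^{-1}$, using Eisenstein series. This loses a factor $e^J$, defined below. We then recover that factor by showing that the actual pieces are thin.

### 5.1 Reduction and notation

Let $\mathbb A=\mathbb R\times\mathbb A_f$ be the adeles. Fix a compact open subgroup $K_f$ with $G(\mathbb A_f)=P(\mathbb A_f)K_f$.

It suffices to count $T\cap\mathfrak S\mathfrak S^{-1}$ for $T=c_1^{-1}\Gamma g\Gamma c_2$, where $c_1,c_2\in C$. From now on, replace $\Gamma$ by the arithmetic group $K_f\cap\bigcap_{c\in C}c^{-1}\Gamma c$. Then:

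- $T$ is $\Gamma$-bi-invariant;
- $n_T:=\#(\Gamma\backslash T)$ is $\asymp$ the original $\deg g$;
- $|\chi|$ is constant on $T$ for each $\mathbb Q$-character $\chi$ of $G$.

Put
$$\varepsilon=(1+\log n_T)^{-1},\qquad T_w=T\cap P(\mathbb Q)\dot wP(\mathbb Q).$$

Roots are counted with multiplicity. Let
$$\delta=\tfrac12\sum_{\alpha>0}\alpha,\qquad \nu(x)=\tfrac12\sum_{\alpha>0}|\alpha(x)|.$$
The seminorm $\nu$ is $W$-invariant and equals $\delta$ on $\mathfrak a^+$. Given $w\in W$ and $a,b\in\mathfrak a^+$, put $h=b-wa$ and
$$J=\delta(a)+\delta(b)-\nu(h)=\sum_{\alpha>0}\max\big(0,\min(\alpha(b),\alpha(wa))\big).\tag{9}$$
The second equality follows from $\frac12(s+|t|-|s-t|)=\max(0,\min(s,t))$ for $s\ge0$.

All constants below are independent of $T,w,a,b$. We often use the fact that, for compact $O\subset P(\mathbb R)$, the sets $e^{-b}Oe^b$ with $b\in\mathfrak a^+$ lie in one compact set.

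### 5.2 Counting in thickened pieces

**Lemma 9.** *For each compact $B\subset G(\mathbb R)$,*
$$\#(T_w\cap e^bBe^{-a})\ll n_T\,\varepsilon^{-r}e^{J-\varepsilon\nu(h)}.$$

*Proof.* Define $\mathcal H:G(\mathbb A)\to\mathfrak a$ by $e^{\chi(\mathcal H(pk))}=|\chi(p)|_{\mathbb A}$, for $p\in P(\mathbb A)$, $k\in KK_f$ and $\mathbb Q$-characters $\chi$ of $P$. For $\lambda\in\mathfrak a^*$, put $\phi_\lambda=e^{(\lambda+\delta)\circ\mathcal H}$.

On non-negative functions on $P(\mathbb Q)U(\mathbb A)\backslash G(\mathbb A)$, consider the standard intertwining integrals
$$\mathcal M_s\phi(x)=\int_{U(\mathbb Q)\backslash U(\mathbb A)}\ \sum_{\gamma\in P(\mathbb Q)\backslash P(\mathbb Q)\dot s^{-1}P(\mathbb Q)}\phi(\gamma ux)\,du\qquad(s\in W),$$
where $du$ has total mass one. We need three standard properties, which follow from unfolding and Tonelli's theorem (see [MW, II.1.6–7]):

- $\mathcal M_s$ commutes with right translations;
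- $\mathcal M_s\phi_\lambda=c(s,\lambda)\phi_{s\lambda}$ for a scalar $c(s,\lambda)\in(0,\infty]$;
- $\mathcal M_s\mathcal M_{s'}=\mathcal M_{ss'}$ if the length of $ss'$ is the sum of the lengths of $s$ and $s'$.

Put $\mu=(1+\varepsilon)\delta$. Then
$$1\ll c(s,\mu)\ll\varepsilon^{-r}.\tag{10}$$
The lower bound follows by keeping one term of the sum and integrating over a relatively compact fundamental domain. For the upper bound, $\mathcal H(xu)-\mathcal H(x)$ is bounded for $u$ in a compact set, so
$$c(s,\mu)\ll\sum_{\gamma\in P(\mathbb Q)\backslash G(\mathbb Q)}\phi_\mu(\gamma).$$
This Eisenstein series is the anticanonical height zeta function of $P\backslash G$ at $1+\varepsilon/2$. By Franke–Manin–Tschinkel [FMT, §2], it converges for $\varepsilon>0$ and has a pole of order $r$ at $\varepsilon=0$.

*Step 1: a Hecke operator.* For right $K_f$-invariant $\phi$, put
$$\mathcal T\phi(x)=\sum_{t\in\Gamma\backslash T}\phi(xt_f^{-1}),$$
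where $t_f$ is the image of $t$ in $G(\mathbb A_f)$. This function is right invariant under the closure $\overline\Gamma\subset K_f$. We claim that
$$\mathcal T\phi_\mu\ll n_T\,\phi_\mu.\tag{11}$$
Both sides transform in the same way under $P(\mathbb A)$ on the left and $K$ on the right. So it suffices to check (11) on $K_f$.

The function $\phi_\delta$ transforms by the modulus character of $P$. Hence $\int_{K_f}\phi_\delta(ky)\,dk=1$ for every $y\in G(\mathbb A_f)$, with $dk$ of mass one. Thus $\mathcal T\phi_\delta$ has mean $n_T$ on
$$Y=(P(\mathbb A_f)\cap K_f)\backslash K_f=P(\mathbb A_f)\backslash G(\mathbb A_f).$$

The set $P(\mathbb Q)\backslash G(\mathbb Q)$ is dense in $Y$, by approximation in the big cell $U^-$. By (8) it is a finite union of $\Gamma$-orbits. So $Y$ is a finite union of $\overline\Gamma$-orbits. These are closed, hence open, and so have positive measure. Since $\mathcal T\phi_\delta$ is constant on each orbit, $\mathcal T\phi_\delta\ll n_T$ on $K_f$.

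Finally $\phi_\mu=\phi_\delta^{1+\varepsilon/2}$. So on $K_f$,
$$\mathcal T\phi_\mu\le(\mathcal T\phi_\delta)^{1+\varepsilon/2}\ll n_T^{1+\varepsilon/2}\ll n_T.$$

*Step 2: choice of a chamber.* Let $h'$ be $h$ plus a sufficiently small positive multiple of a strictly dominant element. Then $h'$ is regular, and the closure of its chamber contains $h$. Choose $s\in W$ with $s^{-1}h'\in\mathfrak a^+$.

If $\alpha>0$ and $w^{-1}\alpha<0$, then $\alpha(h)=\alpha(b)-(w^{-1}\alpha)(a)\ge0$. Hence $\alpha(h')>0$, and so $s^{-1}\alpha>0$. This is the condition for the lengths of $w^{-1}$ and $s$ to add.

Put $\lambda=s\mu$, so that $\lambda(h)=(1+\varepsilon)\nu(h)$. By (10) and (11),
$$\mathcal M_{w^{-1}}\mathcal T\phi_\lambda\ll\mathcal M_{w^{-1}}\mathcal T\mathcal M_s\phi_\mu=\mathcal M_{w^{-1}s}\mathcal T\phi_\mu\ll n_T\varepsilon^{-r}\phi_{w^{-1}\lambda}.\tag{12}$$

*Step 3: evaluation at $e^a$.* By strong approximation for $U$, the variable $u$ in the integral can be taken with $u_\infty$ in a fixed compact set and $u_f\in\overline\Gamma$. The left side of (12) at $e^a$ is then an average of
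$$\sum_{\gamma\in P(\mathbb Q)\backslash P(\mathbb Q)\dot wP(\mathbb Q)}\ \sum_{t\in\Gamma\backslash T}\phi_\lambda(\gamma u_\infty e^at_f^{-1}).$$

Let $\gamma\in T_w\cap e^bBe^{-a}$. The term indexed by $(P(\mathbb Q)\gamma,\Gamma\gamma)$ is $\phi_\lambda(\gamma_\infty u_\infty e^a)$. It is $\gg e^{(\lambda+\delta)(b)}$, because $e^{-b}\gamma_\infty u_\infty e^a$ lies in a fixed compact set. Two elements give the same term exactly when they lie in the same coset $(\Gamma\cap P)\gamma$. By (12), the number of such cosets meeting $T_w\cap e^bBe^{-a}$ is
$$\ll n_T\varepsilon^{-r}e^{\delta(a)-\delta(b)-\lambda(h)}.$$

Each coset contributes at most $\#(\Gamma\cap P\cap e^bBB^{-1}e^{-b})$ elements, and this number is $\ll e^{2\delta(b)}$. Indeed, the corresponding left translates of a small fixed neighbourhood of $1$ in $P(\mathbb R)$ are disjoint. They lie in $e^bOe^{-b}$ for a fixed compact $O\subset P(\mathbb R)$, and this set has left Haar measure $e^{2\delta(b)}\operatorname{vol}O$.

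Multiplying the two bounds and using (9) proves the lemma. ∎

### 5.3 The pieces are thin

For an element or subset $s$ of $U(\mathbb R)$, write $s_b=e^{-b}se^b$. Fix compact semialgebraic sets $O\subset U(\mathbb R)$ and $\Omega_Z\subset Z(\mathbb R)$. For $y\in P(\mathbb R)\dot wP(\mathbb R)$, put
$$\mathcal Q_y=\{(u,u',s,s',z,z',\kappa)\in O^4\times\Omega_Z^2\times K:\ yu'z'=uz\kappa\}.$$
Let $R(y)\subset U(\mathbb R)^2$ be the image of $\mathcal Q_y$ under the map $\Psi=(us_b,\,u's'_a)$.

**Lemma 10.** *Uniformly in $y$, the Haar measure of $R(y)$ is $\ll e^{-J}$.*

*Proof.* We first reduce to a Jacobian bound, as in Yomdin's quantitative Sard theorem [YC]. Let $d=\dim U$, and view $G$ as a matrix group. By semialgebraic choice, there is a subset $\mathcal Q'\subset\mathcal Q_y$ mapping bijectively onto $R(y)$, which varies in a semialgebraic family with parameters $(y,e^a,e^b)$.

The sets $\mathcal Q'$ have dimension at most $2d$ and lie in a fixed bounded set. By the Cauchy–Crofton formula, their $2d$-dimensional Hausdorff measures are uniformly bounded [YC, Chapter 5]. By the area formula, it suffices to bound the Jacobian of $\Psi$ by $O(e^{-J})$ on each smooth $2d$-dimensional stratum of $\mathcal Q'$.

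Fix a point of such a stratum, and let a dot denote differentiation along a unit tangent vector. Put $\mathfrak u=\operatorname{Lie}U(\mathbb R)$. Identify $\mathfrak u$ with the tangent space at $us_b$ by $A\mapsto uAs_b$, and similarly in the second factor. This respects Haar measure, since $U(\mathbb R)$ is unimodular. Then $\dot\Psi=(X+\xi,\,X'+\xi')$, where
$$X=u^{-1}\dot u,\quad X'=u'^{-1}\dot u',\quad\xi=\operatorname{Ad}(e^{-b})(\dot ss^{-1}),\quad\xi'=\operatorname{Ad}(e^{-a})(\dot s's'^{-1}).$$
All four vectors are bounded. Differentiating $yu'z'=uz\kappa$ gives
$$\operatorname{Ad}(z'^{-1})X'+z'^{-1}\dot z'=\operatorname{Ad}(\kappa^{-1})\big(\operatorname{Ad}(z^{-1})X+z^{-1}\dot z\big)+\kappa^{-1}\dot\kappa.\tag{13}$$

Use an inner product on $\mathfrak g_{\mathbb R}$ that is invariant under $K$ and $\theta$ and makes the weight spaces orthogonal. For $Y\in\mathfrak u\cap\operatorname{Ad}(\kappa)\mathfrak u$, put $Y'=\operatorname{Ad}(\kappa^{-1})Y$, and define a linear form on $\mathfrak u\oplus\mathfrak u$ by
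$$L_Y(A,A')=\langle\operatorname{Ad}(z^{-1})A,Y\rangle-\langle\operatorname{Ad}(z'^{-1})A',Y'\rangle.$$

Pair (13) with $Y'-\theta Y'=\operatorname{Ad}(\kappa^{-1})(Y-\theta Y)$. This vector is orthogonal to $\operatorname{Lie}K$. Also $\mathfrak u$, $\operatorname{Lie}Z(\mathbb R)$ and $\theta\mathfrak u$ are mutually orthogonal. We obtain $L_Y(X,X')=0$.

The operators $\operatorname{Ad}(e^{-a})$ and $\operatorname{Ad}(e^{-b})$ are self-adjoint and commute with $Z(\mathbb R)$. It follows that
$$|L_Y(\dot\Psi)|=|L_Y(\xi,\xi')|\ll\|\operatorname{Ad}(e^{-b})Y\|+\|\operatorname{Ad}(e^{-a})Y'\|.\tag{14}$$

For $t>0$ and $x\in\mathfrak a$, let $\mathfrak g_{x\ge t}$ be the sum of the real root spaces with $\alpha(x)\ge t$. If $x\in\mathfrak a^+$, this is a $P(\mathbb R)$-stable subspace of $\mathfrak u$. Since $y\in P(\mathbb R)\dot wP(\mathbb R)$, we can write $\kappa=p_1\dot wp_2$ with $p_i\in P(\mathbb R)$. Hence
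$$\mathfrak n_t:=\mathfrak g_{b\ge t}\cap\operatorname{Ad}(\kappa)\mathfrak g_{a\ge t}=\operatorname{Ad}(p_1)\big(\mathfrak g_{b\ge t}\cap\mathfrak g_{wa\ge t}\big).$$

Let $t_1\ge\dots\ge t_k>0$ be the non-zero terms of the sum (9). Then $\dim\mathfrak n_{t_i}\ge i$, so we can successively choose orthonormal vectors $Y_i\in\mathfrak n_{t_i}$. By (14),
$$|L_{Y_i}(\dot\Psi)|\ll e^{-t_i}.$$

Complete the $Y_i$ to an orthonormal basis $Y_1,\dots,Y_d$ of $\mathfrak u$. Consider the linear forms
$$L_{Y_i}(A,A')\ \ (i\le k),\qquad\langle\operatorname{Ad}(z^{-1})A,Y_i\rangle\ \ (k<i\le d),\qquad\langle A',Y_i\rangle\ \ (i\le d).$$
They form a coordinate system on $\mathfrak u\oplus\mathfrak u$, whose determinant has absolute value $|\det(\operatorname{Ad}(z^{-1})|_{\mathfrak u})|\asymp1$. In these coordinates, row $i$ of the Jacobian matrix is $O(e^{-t_i})$ for $i\le k$, and the other rows are $O(1)$. So the Jacobian is $\ll e^{-\sum t_i}=e^{-J}$. ∎

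**Lemma 11.** *For each compact $\Omega\subset P(\mathbb R)$, the set $\mathcal X=T_w\cap\Omega e^bKe^{-a}\Omega^{-1}$ satisfies*
$$\#\mathcal X\ll n_T\,\varepsilon^{-r}e^{-\varepsilon\nu(h)}.$$

*Proof.* Choose compact semialgebraic sets $\Omega_U\subset U(\mathbb R)$ and $\Omega_Z\subset Z(\mathbb R)$ with $\Omega\subset\Omega_U\Omega_Z$. Let $F$ be a relatively compact Borel fundamental domain for the left action of $\Gamma\cap U$ on $U(\mathbb R)$. Put
$$I_b=\{\eta\in(\Gamma\cap U)_b:\eta F_b\cap F\ne\emptyset\},$$
and define $I_a$ in the same way. These sets lie in a fixed compact set. Since $I_bF_b\supset F$, we have $\#I_b\cdot\operatorname{vol}F_b\gg1$, and likewise for $a$.

To $(\gamma,\eta,\eta')\in\mathcal X\times I_b\times I_a$, associate
$$y=\eta\,e^{-b}\gamma e^a\,\eta'^{-1}.$$
This lies in a fixed compact set $B$. Also $e^bye^{-a}\in T_w$, because $T_w$ is $(\Gamma\cap U)$-bi-invariant. So at most $\#(T_w\cap e^bBe^{-a})$ values of $y$ occur.

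Fix $y$. A triple giving $y$ is determined by $(\eta,\eta')$. Write
$$e^{-b}\gamma e^a=\omega_b\,z\kappa z'^{-1}(\omega'_a)^{-1},\qquad\omega,\omega'\in\Omega_U,\quad z,z'\in\Omega_Z,\quad\kappa\in K.$$
With $u=\eta\omega_b$ and $u'=\eta'\omega'_a$, we have
$$yu'z'=uz\kappa,\qquad\eta F_b\subset u(\Omega_U^{-1}F)_b,\qquad\eta'F_a\subset u'(\Omega_U^{-1}F)_a.$$
So for a fixed, sufficiently large $O$, the pairwise disjoint sets $\eta F_b\times\eta'F_a$ all lie in $R(y)$. Summing their volumes over all triples and applying Lemma 10 gives
$$\#\mathcal X\ll\#\mathcal X\cdot\#I_b\operatorname{vol}F_b\cdot\#I_a\operatorname{vol}F_a\ll e^{-J}\,\#(T_w\cap e^bBe^{-a}).$$
Now apply Lemma 9. ∎

### 5.4 Summation

Write $\mathfrak a=\mathfrak a_G\oplus\mathfrak a'$, where $\mathfrak a_G$ is the common kernel of the roots and $\mathfrak a'$ is the span of the coroots. Let $\gamma\in T_w\cap\mathfrak S\mathfrak S^{-1}$, written as in (5).

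Let $I\subset\Delta$ be the set of simple roots whose reflections occur in a reduced word for $w$. Let $P_I$ be the corresponding standard parabolic subgroup, and put $\mathfrak a_I=\bigcap_{\alpha\in I}\ker\alpha$. Then $\kappa\in P_I\cap\theta P_I$, which is the centraliser of $\mathfrak a_I$. Also $w$ fixes $\mathfrak a_I$ pointwise.

We may therefore subtract a common element of $\mathfrak a_I$ from $a$ and $b$ without changing $\gamma$ or $h$. In this way we arrange that $a,b\in\mathfrak a^+$ satisfy
$$a\in\mathfrak a',\qquad\min(\alpha(a),\alpha(b))=0\quad\text{for }\alpha\in\Delta\setminus I.\tag{15}$$

We claim that then
$$\alpha(a),\ \alpha(b)\ll\nu(h)\qquad\text{for all }\alpha\in\Delta.\tag{16}$$
For $\alpha\in I$, the last occurrence of its reflection in the reduced word gives a root $\beta\ge\alpha$ with $w\beta<0$. Thus
$$\alpha(a)\le\beta(a)=(w\beta)(b)-(w\beta)(h)\le2\nu(h).$$
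So $a$ is within $O(\nu(h))$ of $\mathfrak a_I$, and $wa-a=O(\nu(h))$. For every $\alpha\in\Delta$ it follows that
$$\alpha(b)-\alpha(a)=\alpha(h)+\alpha(wa-a)=O(\nu(h)).$$
Together with (15), this proves (16).

For each character $\chi$ in a basis of the $\mathbb Q$-characters of $G$, we have $e^{\chi(b)}\asymp|\chi(\gamma)|$, and $|\chi|$ is constant on $T$. So the $\mathfrak a_G$-component of $b$ is $b_T+O(1)$, where $b_T$ depends only on $T$.

Replace that component by $b_T$, and round the $2r$ numbers $\alpha(a),\alpha(b)$, for $\alpha\in\Delta$, down to integers. This changes $a$ and $b$ by bounded amounts, which we absorb into a fixed enlargement of $\Omega$. The rounded pairs $(a,b)$ are indexed by vectors $\mathbf n\in\mathbb Z_{\ge0}^{2r}$. By (16), those that occur satisfy $\nu(b-wa)\ge c\|\mathbf n\|_1-O(1)$ for a fixed $c>0$.

Summing Lemma 11 over these pairs and over $w\in W$ gives
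$$\#(T\cap\mathfrak S\mathfrak S^{-1})\ll n_T\,\varepsilon^{-r}\sum_{\mathbf n\in\mathbb Z_{\ge0}^{2r}}e^{-c\varepsilon\|\mathbf n\|_1}\ll n_T\,\varepsilon^{-3r}.$$
This proves Theorem 4. ∎

**Remark 12 (logarithms are necessary).** Take $G=\mathrm{GL}_2$, $\Gamma=\mathrm{GL}_2(\mathbb Z)$ and $g=\operatorname{diag}(1,\ell)$ with $\ell$ prime, so that $\deg g=\ell+1$. By Ingham's theorem [In], the equation $ad+bc=\ell$ has $\sim6\pi^{-2}\ell\log^2\ell$ solutions in positive integers.

The matrix $\begin{pmatrix}a&-b\\c&d\end{pmatrix}$ maps $iy$ to $iy'$, where $y^2=bd/(ac)$ and $y'^2=ab/(cd)$. The substitution $(a,b,c,d)\mapsto(b,a,d,c)$ inverts $y$ and fixes $y'$. The substitution $(a,b,c,d)\mapsto(c,d,a,b)$ does the opposite. So at least a quarter of the solutions have $y,y'\ge1$. For the standard Siegel set this gives
$$\#(\Gamma g\Gamma\cap\mathfrak S\mathfrak S^{-1})\gg\deg g\,(\log\deg g)^2.$$
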